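\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\TP}{S^3\mathbin{\widetilde{\times}}S^1}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\K}{\mathcal K}
\newcommand{\KB}{\overline{\mathcal K}}

\begin{document}

\title{\bf\boldmath The Bagchi--Datta triangulation of $(\TP)^{\#3}$\\
from three words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\hrule
\bigskip

\noindent{\bf Abstract}

{\small Answering a question of K\"uhnel, Bagchi and Datta found a
15-vertex triangulation $M^4_{15}$ of the connected sum of three copies
of the twisted bundle $\TP$. It is tight, and it has the fewest possible
faces in every dimension. Their proof checks a list of twenty-five
simplices and then applies theorems of Kalai, Walkup and Effenberger.
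We describe the same complex by three six-letter words. In this
description it is 2-neighborly because $K_{3,3}$ is the union of three
paths of length three, and it is non-orientable because three signs
cannot be pairwise opposite. A single count shows that it is a manifold.
Short direct arguments then give its topological type, minimality and
tightness, so that only textbook facts are quoted.}

\bigskip

{\small {\em MSC\,:} 57Q15, 57R05.

{\em Keywords:} Stacked balls; Minimal triangulations; Tight triangulations.}

\bigskip
\hrule

\section{Complexes with stacked links}

Let $X$ be a finite simplicial complex. We write $f_j(X)$ for its number
of $j$-faces, $\lk(v)$ for the link of a vertex $v$, and $X[W]$ for the
subcomplex induced on a vertex set $W$. We call $X$ {\em $2$-neighborly}
if its edge graph is complete. If $X$ is pure, its {\em dual graph}
$\Lambda(X)$ has a node for each facet, and an edge for each pair of
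facets sharing a face of codimension one. Chains and homology have
coefficients in $\mathbb Z_2$. A connected complex $X$ is {\em tight} if
$H_i(X[W])\to H_i(X)$ is injective for all $W$ and all $i$.

A {\em stacked $d$-ball} is a pure $d$-complex whose facets can be listed
so that each one after the first consists of a new vertex and a
$(d-1)$-face lying in exactly one earlier facet. Its boundary is a
{\em stacked $(d-1)$-sphere}. A complex belongs to Walkup's class $\K(d)$
if its vertex links are stacked $(d-1)$-spheres, and to $\KB(d)$ if they
are stacked $(d-1)$-balls. We begin with two well-known facts.

\begin{lemma}\label{L1}
Let $B$ be a stacked $d$-ball, $d\ge2$.
\begin{enumerate}
\item[\rm(a)] $B$ is a PL ball, and its faces of dimension at most $d-2$
lie in $\partial B$.
\item[\rm(b)] $H_i(B[W])=0$ for every vertex set $W$ and every $i\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
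Both statements hold for a simplex. Attaching the next facet $\sigma$
along a boundary $(d-1)$-face $\tau$ gives a PL ball again, and the only
new interior faces are $\sigma$ and $\tau$. This step adds to $B[W]$
either nothing, or an isolated vertex, or a cone over a simplex.
\end{proof}

Thus every $N\in\KB(5)$ is a PL 5-manifold with boundary. Since
$\lk_{\partial N}(v)=\partial\lk_N(v)$, we have $\partial N\in\K(4)$, and
\begin{equation}\label{E1}
\text{every face of $N$ of dimension at most 3 lies in $\partial N$.}
\end{equation}

The next lemma is a variant of a criterion of Datta and Singh
\cite[Lemma 4.1]{ds}. Their criterion assumes that the dual graph is known
and that the facets through each vertex form an induced tree of the right
size. Here a count makes these checks unnecessary.

\begin{lemma}\label{L2}
Let $N$ be a pure $2$-neighborly $5$-complex with $15$ vertices and $25$
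facets. Let $G$ be a graph on the set of facets such that
\begin{enumerate}
\item[\rm(i)] each facet meets its neighbors in $G$ in distinct $4$-faces;
\item[\rm(ii)] the facets through any vertex span a connected subgraph of $G$.
\end{enumerate}
Then $N\in\KB(5)$ and $\Lambda(N)=G$.
\end{lemma}

\begin{proof}
Let $m(v)$ be the number of facets through a vertex $v$. By (ii), we can
list them so that each one after the first is adjacent in $G$ to an
earlier one, its {\em parent}. The first facet has six vertices, each
later one brings at most one new vertex, and all fifteen vertices appear
because $N$ is 2-neighborly. So $m(v)\ge10$. But
\[
\sum_v m(v)=25\cdot6=15\cdot10 .
\]
Hence $m(v)=10$ for all $v$. Therefore each later facet does bring a new
vertex, and its other five vertices lie in its parent.

Let $\tau$ be a 4-face, and take the list of some $v\in\tau$. Each facet
containing $\tau$, except the earliest, has its new vertex outside $\tau$,
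so its parent contains $\tau$ too. The facets containing $\tau$ thus span
a connected subgraph of $G$. By (i), it is a single node or a single
edge. So $\Lambda(N)=G$, and no 4-face lies in three facets. For each $v$,
deleting $v$ from the facets in its list now exhibits $\lk(v)$ as a
stacked 4-ball.
\end{proof}

Kalai's structure theorem \cite{ka} determines the topology of an
arbitrary member of $\K(4)$; see \cite{dm} for a version with boundary.
For a manifold that is given as $\partial N$, no structure theorem is
needed.

\begin{prop}\label{P1}
Let $N\in\KB(5)$ be connected and non-orientable. If $\Lambda(N)$ has $p$
nodes and $q$ edges, then $\partial N$ triangulates $(\TP)^{\#(q-p+1)}$.
\end{prop}

\begin{proof}
A PL triangulation of a compact manifold gives a dual handle
decomposition, with one $k$-handle for each interior face of codimension
$k$ \cite[Chapter 6]{rs}. By (\ref{E1}), the decomposition of $N$ consists
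of $p$ 0-handles and $q$ 1-handles. The handles along a spanning tree of
$\Lambda(N)$ form a ball, so $N$ is a 5-ball with $q-p+1$ 1-handles
attached. At least one of them is twisted, since $N$ is non-orientable.
Sliding a foot of each untwisted handle over this one makes them all
twisted. Each handle then contributes a connected summand $\TP$ to the
boundary.
\end{proof}

The following is the case of Effenberger's theorem that we need. His
proof and the later ones in \cite{bd14,ba} are Morse-theoretic. Like
Bagchi \cite{ba}, we start from Lemma \ref{L1}\,(b), but we apply it
directly to a chain.

\begin{prop}[Effenberger \cite{ef}]\label{P2}
If $N\in\KB(5)$ is $2$-neighborly, then $M=\partial N$ is tight.
\end{prop}

\begin{proof}
By (\ref{E1}), $M$ is 2-neighborly, which settles degree 0. Degree 4 is
trivial. For $1\le i\le3$, let $\zeta$ be an $i$-cycle of $M[W]$ that
bounds in $M$. We show that it bounds in $M[W]$.

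Let $i\in\{1,2\}$. Choose a chain $c$ of $N$ with $\partial c=\zeta$ and
with as few vertices outside $W$ as possible. Suppose that $c$ has a
vertex $v\notin W$, and write $c=v*a+b$, where $a$ and $b$ avoid $v$.
Since $\zeta=a+v*\partial a+\partial b$ avoids $v$, the chain $a$ is an
$i$-cycle of $\lk_N(v)$. By Lemma \ref{L1}\,(b), $a=\partial e$ for a
chain $e$ of $\lk_N(v)$ using only vertices of $a$. Then
$\partial(e+b)=\zeta$, contrary to the choice of $c$. So $c$ lies in
$N[W]$, and by (\ref{E1}) it lies in $M[W]$.

Let $i=3$, and let $\zeta=\partial c$ in $M$. If $v\notin W$, then no
3-face through $v$ occurs in $\partial c$. As $\lk_M(v)$ is a 3-sphere,
all facets through $v$ have the same coefficient in $c$. This coefficient
is the same for all $v\notin W$, because any two vertices share a facet.
Adding the sum of all facets of $M$ to $c$ if necessary, we obtain a
chain of $M[W]$ with boundary $\zeta$.
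\end{proof}

For minimality we need one inequality from the lower bound theorem. The
proof below is Gromov's counting argument \cite[pages 211--212]{gr} (see
also \cite{bd08}) in dimension three.

\begin{lemma}[Walkup \cite{wa}]\label{L3}
Every connected closed triangulated $3$-manifold $L$ satisfies
$f_1(L)\ge4f_0(L)-10$.
\end{lemma}

\begin{proof}
Consider the vertex sets $U$ that are unions of facets and span at least
$4|U|-10$ edges. A facet is such a set; take a largest one. If it omits a
vertex, then some $v\in U$ has $s\ge1$ neighbors outside $U$. Also $v$ has
$r\ge3$ neighbors in $U$. The 2-sphere $\lk(v)$ has $3(r+s)-6$ edges, and
by planarity at most $3r-6$ of them lie within $U$. So adjoining to $U$
all facets through $v$ adds $s$ vertices, at least $3s$ edges of $\lk(v)$,
and $s$ edges through $v$. This contradicts the choice of $U$.
\end{proof}

\begin{prop}[Walkup \cite{wa}, K\"uhnel \cite{ku}]\label{P3}
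The face vector of a closed triangulated $4$-manifold with $\chi=-4$ is
component-wise at least $(15,105,230,240,96)$. Equality holds if $f_0=15$
and $f_1=105$.
\end{prop}

\begin{proof}
Links of faces in a closed triangulated manifold have the homology of
spheres \cite[\S63]{mu}. Hence the edge links are 2-spheres, and each
vertex link $L$ is a connected closed 3-manifold. From $\chi(L)=0$,
$f_2(L)=2f_3(L)$ and Lemma \ref{L3} we get
$f_3(L)=f_1(L)-f_0(L)\ge3f_0(L)-10$. Summing over the vertices gives
\begin{equation}\label{E2}
5f_4=3f_2-2f_1\ge6f_1-10f_0 .
\end{equation}
Together with $2f_3=5f_4$ and $\chi=-4$, the equality in (\ref{E2}) yields
\begin{equation}\label{E3}
f_4=2f_1-6f_0-24,\qquad f_3=\tfrac52f_4,\qquad f_2=\tfrac13(2f_1+5f_4).
\end{equation}
The inequality in (\ref{E2}) now reads $f_1\ge5f_0+30$. Since
$f_1\le\binom{f_0}{2}$, we get $(f_0-15)(f_0+4)\ge0$. Thus $f_0\ge15$,
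$f_1\ge105$ and $f_4\ge4f_0+36\ge96$. The remaining assertions follow from
(\ref{E3}).
\end{proof}

\section{Results}

K\"uhnel \cite{ku} asked whether a 4-manifold with $\chi=-4$ can be
triangulated with only fifteen vertices. Bagchi and Datta \cite{bd}
obtained their example $M^4_{15}$ by adding three handles to a 30-vertex
stacked sphere. Singh \cite{si} later enumerated all examples with a
symmetry of order three, giving them by tables of facets and deciding
orientability by computer. We build $M^4_{15}$ directly on its fifteen
vertices. As in K\"uhnel's sphere bundles \cite{ku86}, facets will be
read off from consecutive letters of a word.

\medskip

\noindent{\bf The Construction\,:} The vertices are $u_i,v_i,x_i,y_i,z_i$
for $i\in\mathbb Z_3$. Throughout, $j=i+1$ and $k=i+2$. Put
\[
T=\{u_0,u_1,u_2,v_0,v_1,v_2\},\qquad P_i=\{u_j,v_i,u_k\},\qquad
Q_i=\{x_i,y_i,z_i\}.
\]
One may picture $T$ as the corners and side midpoints of a triangle, with
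sides $P_0,P_1,P_2$. Given a triple $F$ and a word $w_1\cdots w_6$ in six
other vertices, the {\em strip} with {\em core} $F$ is the sequence of
four 5-simplices
\[
F\cup\{w_t,w_{t+1},w_{t+2}\},\qquad t=1,2,3,4.
\]
Let $N$ be the complex generated by the following nine strips, three for
each $i$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
\text{core}&\text{word}&\text{first facet}&\text{last facet}\\ \hline
Q_j& x_i\,y_i\,z_i\;u_i\,v_j\,u_k& Q_j\cup Q_i& Q_j\cup P_j\\
Q_k& y_i\,z_i\,x_i\;v_k\,u_i\,u_j& Q_k\cup Q_i& Q_k\cup P_k\\
P_i& z_i\,x_i\,y_i\;v_j\,v_k\,u_i& Q_i\cup P_i& T
\end{array}
\]
There are seven {\em terminal} facets, namely $T$, the $Q_i\cup P_i$ and
the $Q_i\cup Q_j$. The eighteen inner facets are distinct from these and
from each other, as their intersections with $Q_0\cup Q_1\cup Q_2$ show.
Joining consecutive facets in each strip gives the following graph $G$,
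with 25 nodes and 27 edges.

\begin{center}
\begin{tikzpicture}[dot/.style={circle,draw,fill=white,inner sep=1.1pt}]
\foreach \a in {30,90,150,210,270,330}{
 \draw (\a:1.7) -- node[dot,pos=0.333]{} node[dot,pos=0.667]{} ({\a+60}:1.7);
 \fill (\a:1.7) circle (2.4pt);}
\foreach \a in {90,210,330}{
 \draw (0,0) -- node[dot,pos=0.333]{} node[dot,pos=0.667]{} (\a:1.7);}
\fill (0,0) circle (2.4pt);
\node[below] at (0,-0.1) {$T$};
\node[above] at (90:1.75) {$Q_0\cup P_0$};
\node[right] at (30:1.75) {$Q_0\cup Q_1$};
\node[right] at (330:1.75) {$Q_1\cup P_1$};
\node[below] at (270:1.75) {$Q_1\cup Q_2$};
\node[left] at (210:1.75) {$Q_2\cup P_2$};
\node[left] at (150:1.75) {$Q_2\cup Q_0$};
\end{tikzpicture}
\end{center}

\begin{lemma}\label{L4}
$N$ is a $2$-neighborly, non-orientable member of $\KB(5)$, and
$\Lambda(N)=G$.
\end{lemma}

\begin{proof}
{\em Edges.} Two vertices lie in a common terminal facet unless, for some
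$i$, one is in $Q_i$ and the other is in $T\setminus P_i=\{u_i,v_j,v_k\}$.
For each $i$, these exceptional pairs form a $K_{3,3}$. Every strip
contains the edge path $w_2w_4w_3w_5$. The three words give the paths
\[
y_i\,u_i\,z_i\,v_j,\qquad z_i\,v_k\,x_i\,u_i,\qquad x_i\,v_j\,y_i\,v_k,
\]
which cover the nine edges of this $K_{3,3}$. So $N$ is 2-neighborly.

\smallskip

{\em Links.} We apply Lemma \ref{L2}. Condition (i) says that a facet
loses different vertices on passing to its different neighbors. An inner
facet loses $w_t$ or $w_{t+2}$. A terminal facet loses an end letter of a
word: $Q_i\cup Q_j$ loses $x_i$ or $y_j$; $Q_i\cup P_i$ loses $z_i$, $u_j$
or $u_k$; and $T$ loses $u_0$, $u_1$ or $u_2$.

For (ii), the facets of a strip through any one of its vertices are
consecutive and include the first or the last. So it suffices to connect
the terminal facets through a given vertex. For a vertex of $Q_i$ there
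are three, and the two strips with core $Q_i$ connect them. For a vertex
$w\in T$ they are $T$ and those $Q_i\cup P_i$ with $w\in P_i$, and the
strips with these cores $P_i$ connect them. Hence $N\in\KB(5)$ and
$\Lambda(N)=G$.

\smallskip

{\em Orientation.} Suppose that $N$ is oriented, and let
$[\,\cdot\,]=\pm1$ denote the sign of an ordered facet. Passing to an
adjacent facet, with the new vertex in the place of the old, reverses the
sign. A strip has three such steps, so $[F,w_1w_2w_3]=-[F,w_4w_5w_6]$.
Order each $P_i$ and $Q_i$ as in its definition. In the first two words,
the first half is an even rearrangement of $Q_i$, and the second half is
an odd rearrangement of $P_j=u_kv_ju_i$ or of $P_k=u_iv_ku_j$,
respectively. Therefore
\[
[Q_r,Q_s]=[Q_r,P_r]\qquad\text{whenever } r\ne s .
\]
Exchanging two triples is an odd permutation, so $[Q_r,Q_s]=-[Q_s,Q_r]$.
The three signs $[Q_r,P_r]$ are thus pairwise opposite, which is absurd.
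\end{proof}

We put $M^4_{15}=\partial N$.

\begin{remark}
This is exactly the complex $M^4_{15}$ of \cite{bd}. In the notation of
that paper, take $(a_1,\dots,a_5)=(u_1,v_0,x_0,y_0,z_0)$, and obtain the
$b$'s and $c$'s by raising the indices on the right by 1 and 2. With
primes erased, our third strip for $i=0$ is
$\alpha_3,\alpha_2,\alpha_1,\delta$; our first for $i=2$ is
$\alpha_6,\alpha_5,\alpha_4,\alpha_3$; and our second for $i=0$ is
$\alpha_6,\alpha_7,\alpha_8,\lambda_3$. The symmetry $i\mapsto i+1$ matches
the remaining facets. Thus $N$ is the complex $N^5_{15}$ of \cite{bd}. The
27 edges of $G$ are the 24 edges of the tree drawn there and the three
identified pairs of 4-faces, so the two closed complexes have the same
facets as well.
\end{remark}

Since $27-25+1=3$, Lemma \ref{L4} and Proposition \ref{P1} give the main
theorem.

\begin{theo}[Bagchi and Datta \cite{bd}]\label{T1}
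The complex $M^4_{15}$ has $15$ vertices and triangulates $(\TP)^{\#3}$.
\end{theo}

This manifold has $\chi=3\cdot0-2\cdot2=-4$. As the boundary of $N$, the
complex $M^4_{15}$ lies in $\K(4)$, and by (\ref{E1}) it contains all 105
edges. So Proposition \ref{P3} applies.

\begin{theo}[Bagchi and Datta \cite{bd}]\label{T2}
The complex $M^4_{15}$ is $2$-neighborly, belongs to $\K(4)$, and has face
vector $(15,105,230,240,96)$. Every triangulation of $(\TP)^{\#3}$ has at
least as many faces in each dimension.
\end{theo}

Finally, we apply Proposition \ref{P2} to $N$.

\begin{theo}[Bagchi and Datta \cite{bd}]\label{T3}
The triangulation $M^4_{15}$ is tight.
\end{theo}

\end{document}
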